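\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ks}{{\mathcal S}}
\newcommand{\ku}{{\mathcal U}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Quot}{{\rm Quot}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}

\begin{document}
\title{The Components of the Punctual Quotient Scheme\\ of a Surface with Rational Double Points}
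\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be an integral projective surface over $\IC$, possibly singular, and
let $E$ be a locally free sheaf of rank $r\geq1$. We write $\Quot(E,\ell)$ for
the scheme of quotients $E\to T$ of length $\ell\geq 1$, and
$\pi:\Quot(E,\ell)\to S^\ell(X)$ for the morphism that records the support
cycle of $T$. The fibre $Q_x(E,\ell)=\pi^{-1}(\ell x)$ is the punctual quotient
scheme at $x$. For a partition $\alpha=(\ell_1,\ldots,\ell_s)$ of $\ell$ we
consider the closed subset
$$\Quot(E,\alpha)=\pi^{-1}\big\{\ell_1x_1+\dots+\ell_sx_s\ \big|\ x_1,\ldots,x_s\in X\big\},$$
where the points $x_j$ may coincide. All parameter spaces are given their
reduced structure.

Ellingsrud and Lehn \cite{EL} proved that if $X$ is smooth, then
$\Quot(E,\ell)$ and $Q_x(E,\ell)$ are irreducible, of dimensions $(r+1)\ell$
and $r\ell-1$. We extend their theorem to surfaces with rational double points.
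Such a point determines a simple Lie algebra $\fg$ of type $A$, $D$ or $E$. Let
$L_r(\fg)=\bigoplus_{\ell\geq0}L_r(\fg)_\ell$ be the irreducible vacuum
representation of level $r$ of the affine Lie algebra $\widehat\fg$, graded so
that $L_r(\fg)_0=\IC$ and $\fg\otimes t^{-k}$ raises the degree by $k$.

\begin{theorem}\label{main}--- Suppose that $X$ has at worst rational double
points.
\begin{enumerate}
\item For every partition $\alpha$ of $\ell$ with $s$ parts, $\Quot(E,\alpha)$
is irreducible of dimension $r\ell+s$.
\item Let $x$ be a singular point of type $\fg$, and let $\ell\geq2$. Every
irreducible component of $Q_x(E,\ell)$ has dimension $r\ell$, and its general
point is a quotient of finite projective dimension. The number of components is
$$c(\fg,r,\ell)=\dim\big(L_r(\fg)_\ell\big)^{\fg}.$$
\end{enumerate}
\end{theorem}

We have $Q_x(E,1)=\IP^{r-1}$, and any fibre of $\pi$ is a product of punctual
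ones. So the theorem, together with \cite{EL}, gives the dimension and the
number of the components of every fibre of $\pi$, and shows that every fibre is
equidimensional. The hypothesis on $X$ cannot be weakened, in any rank:

\begin{theorem}\label{converse}--- If $\Quot(E,(\ell))$ is irreducible for
$\ell=2,3,4$ and $6$, then $X$ has at worst rational double points.
\end{theorem}

The numbers $c(\fg,r,\ell)$ can be read off from the Weyl--Kac character
formula. For the punctual Hilbert scheme one finds
\begin{equation}\label{rankone}
\sum_{\ell\geq0}c(\fg,1,\ell)\,q^\ell=\prod_{j=1}^n\ \prod_{k>m_j}\frac1{1-q^k},
\end{equation}
where $m_1,\ldots,m_n$ are the exponents of $\fg$. At an ordinary double point,
for example, there are $1,1,2,2,4,4,7$ components for $\ell=2,\ldots,8$.

For smooth $X$, the irreducibility of $Q_x(E,\ell)$ goes back to Brian\c{c}on
\cite{Briancon} if $r=1$, and was obtained for all $r$ by Baranovsky
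\cite{Baranovsky} independently of \cite{EL}. The recent theorem of Sempliner
and Yang \cite{SY} on the commuting scheme implies that $\Quot(E,\ell)$ is then
normal and Cohen--Macaulay. For surfaces with rational double points, the case
$r=1$, $\alpha=(1,\ldots,1)$ of Theorem \ref{main} is due to Zheng
\cite{Zheng}. Craw, Gammelgaard, Gyenge and Szendr\H{o}i \cite{CGGS1,CGGS2} and
Craw and Yamagishi \cite{CY} identified the reduced Hilbert schemes of Kleinian
singularities with quiver varieties. These results concern the total space. Our
subject is the fibres of $\pi$ and their limits: as far as we know, the second
assertion of Theorem \ref{main}, and the first for general $\alpha$, are new
already for $r=1$. The two theorems are parallel to Musta\c{t}\u{a}'s result
\cite{Mustata} that all jet schemes of a surface are irreducible exactly when
its singularities are rational double points.

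As in \cite{CGGS1,CGGS2} we compare modules on $\IC^2/\Gamma$ with equivariant
modules on $\IC^2$. This yields the components of maximal dimension, and it is
in the spirit of Nakajima \cite{Nakajima} that their number is a branching
multiplicity. The main difficulty is to show that there are no smaller
components. We exclude them by deforming the surface and lifting modules to a
simultaneous resolution. The smooth case \cite{EL} is used as an input.

\section{Families of Modules}\label{families}

For a finitely generated commutative $\IC$-algebra $B$, let $M_\ell(B)$ be the
affine algebraic set of algebra homomorphisms $B\to\Mat_\ell(\IC)$. Its points
are the $B$-module structures on $\IC^\ell$, and its $\GL_\ell$-orbits are the
isomorphism classes. Let $M_\ell(B)_x$ be the closed subset of modules
supported at a closed point $x$. It depends only on the completed local ring
at $x$.

Suppose that $\Spec B$ is a neighbourhood of $x$ in $X$ on which $E$ is free.
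The modules equipped with $r$ generators form an open subset of
$M_\ell(B)_x\times(\IC^\ell)^r$, and this subset is a principal
$\GL_\ell$-bundle over $Q_x(E,\ell)$. Hence:

\begin{lemma}\label{dictionary}--- The irreducible components of $Q_x(E,\ell)$
correspond bijectively to those components $W$ of $M_\ell(B)_x$ whose general
member can be generated by $r$ elements. The component that belongs to $W$ has
dimension $\dim(W)-\ell^2+r\ell$.\qed
\end{lemma}

A module $T$ of length $\ell$ supported at $x$ is {\em curvilinear} if it is
isomorphic to $\IC[t]/(t^\ell)$, with $B$ acting through a surjection
$B\to\IC[t]/(t^\ell)$. This is equivalent to the open condition
$\fm_x^{\ell-1}T\neq0$. When we speak of limits, we mean points in the closure
of a constructible set. Such closures may be computed in the classical
topology, so we are free to use local analytic coordinates.

\begin{lemma}\label{smoothpoint}--- Let $x$ be a smooth point of a surface
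$\Spec B$. Then $M_\ell(B)_x$ is irreducible and its general member is
curvilinear. For any partition $(\ell_1,\ldots,\ell_s)$ of $\ell$, every member
of $M_\ell(B)_x$ is a limit of modules with support cycle $\sum\ell_jx_j$,
where the $x_j$ are distinct smooth points.
\end{lemma}

\prf Irreducibility follows from \cite{EL} and Lemma \ref{dictionary} with
$r=\ell$. So the curvilinear modules are dense. In suitable local coordinates
such a module is $\ko/(z_1,z_2^\ell)$, which is the limit of
$\ko/(z_1,\prod_j(z_2-a_j)^{\ell_j})$ as the $a_j$ tend to zero.\qed

The next lemma says that near an indecomposable module, each collision of
support points costs only one condition. For families of algebras, estimates of
this kind are due to Gaffney and Lazarsfeld \cite{GL} and to Haiman
\cite{Haiman}.

\begin{lemma}\label{collision}--- Let $Y\subset M_\ell(B)$ be closed and
irreducible, and let $T\in Y$ be indecomposable. There is a closed irreducible
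subset $P\subset Y$ with $T\in P$ and
$$\dim(P)\geq\dim(Y)-(\ell-1),$$
such that each member of $P$ is supported at a single point.
\end{lemma}

\prf Let $s\leq\ell$ be the largest number of points in the support of a member
of $Y$. It is attained on a dense open subset $Y^\circ$. If $s=1$, take $P=Y$.
If $s\geq2$, then $T\notin Y^\circ$. By induction on $s$ it is enough to show
that $T$ lies on a component of $Y\setminus Y^\circ$ of codimension one.

Suppose that it does not. After replacing $Y$ by an open neighbourhood of $T$,
the complement of $Y^\circ$ has codimension at least two. Choose a finite
extension $K$ of $\IC(Y)$ over which the $s$ support points of the generic
module are rational. They are homomorphisms $p_1,\ldots,p_s:B\to K$, with
multiplicities $k_1,\ldots,k_s$. Let $\nu:\widetilde Y\to Y$ be the
normalisation of $Y$ in $K$. The characteristic polynomial of $b\in B$ is
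$\prod_j(t-p_j(b))^{k_j}$. Therefore the $p_j(b)$ are regular on
$\widetilde Y$, the $p_j$ are morphisms $\widetilde Y\to\Spec B$, and the module
$\nu(y)$ has support cycle $\sum k_jp_j(y)$ for every $y\in\widetilde Y$.

Let $\epsilon\in\Mat_\ell(K)$ be the projection onto the summand supported at
$p_1$. If $\nu(y)\in Y^\circ$, some $b\in B$ takes distinct values at
$p_1(y),\ldots,p_s(y)$. The polynomials $(t-p_1(b))^{k_1}$ and
$\prod_{j>1}(t-p_j(b))^{k_j}$ then generate the unit ideal of
$\ko_{\widetilde Y,y}[t]$, so that $\epsilon$ is a polynomial in $b$ with
coefficients in $\ko_{\widetilde Y,y}$. Thus $\epsilon$ is regular outside a
subset of codimension two, and by normality it is regular everywhere. Its value
at a point over $T$ is an idempotent endomorphism of $T$ of trace $k_1$. As
$0<k_1<\ell$, this contradicts the indecomposability of $T$.\qed

\section{Equivariant Modules}\label{equivariant}

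Let $\Gamma\subset\SL_2(\IC)$ be a non-trivial finite group, let
$R=\IC[\xi,\eta]$ and $A=R^\Gamma$, and let $o\in\Spec A$ be the singular
point. Every rational double point is analytically of this form. We put
$$N_\ell=M_\ell(A)_o.$$

Let $V_0=\IC,V_1,\ldots,V_n$ be the irreducible representations of $\Gamma$,
let $\delta=(\dim V_i)_i$, and let $\beta_0,\ldots,\beta_n$ be the standard
basis of $\IZ^{n+1}$. For $d\in\IN^{n+1}$ the representation
$V(d)=\bigoplus V_i^{d_i}$ has automorphism group $G_d=\GL_{d_0}\times G'_d$,
where $G'_d=\prod_{i\neq0}\GL_{d_i}$. By the McKay correspondence,
$$(d,d')=2\dim\Hom_\Gamma(V(d),V(d'))-\dim\Hom_\Gamma(\IC^2\otimes V(d),V(d'))$$
is the bilinear form given by the Cartan matrix of $\widehat\fg$. It is even and
positive semidefinite, with radical $\IZ\delta$.

The equivariant $R$-module structures on $V(d)$ form a closed subset $C_d$ of
the vector space $\Hom_\Gamma(\IC^2\otimes V(d),V(d))$, which has dimension
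$2\dim(G_d)-(d,d)$. They are the representations of dimension $d$ of the
preprojective algebra of the affine Dynkin diagram \cite{CBH}. Those supported
at the origin form Lusztig's nilpotent variety $\Lambda_d\subset C_d$. By
\cite[Theorem 12.3]{Lusztig},
\begin{equation}\label{lusztig}
\Lambda_d\ \mbox{ has pure dimension }\ \dim(G_d)-\tfrac12(d,d).
\end{equation}
Taking invariants defines a morphism $\varphi:C_d\to M_{d_0}(A)$.

For $M\in\Lambda_d$ let $e_i(M)$, $b_i(M)$ and $s_i(M)$ be the multiplicities
of $V_i$ in $\Tor^R_j(M,\IC)$ for $j=0,1$ and $2$. These groups are the homology
of the Koszul complex $M\to\IC^2\otimes M\to M$. So $e_i$ and $s_i$ are the
multiplicities of $V_i$ in the fibre $M/(\xi,\eta)M$ and in the socle of $M$, and
\begin{equation}\label{euler}
(d,\beta_i)=e_i(M)-b_i(M)+s_i(M).
\end{equation}
We call $M$ {\em minimal} if $e_i(M)=s_i(M)=0$ for all $i\neq0$. The minimal
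modules form an open subset $\Lambda_d^{\min}\subset\Lambda_d$.

\begin{lemma}\label{minimal}--- The functor $M\mapsto M^\Gamma$ is an
equivalence from minimal modules to $A$-modules of finite length supported at
$o$. Let $M\in\Lambda^{\min}_d$, $T=M^\Gamma$ and $\ell=d_0$. Then
\begin{enumerate}
\item the minimal number of generators of $T$ is $e_0(M)$;
\item $d_i\leq\ell\delta_i$ for all $i$;
\item $d=\ell\delta$ if and only if $T$ has finite projective dimension.
\end{enumerate}
\end{lemma}

\prf For given $T$ we have $(R\otimes_AT)^\Gamma=T$. Let $\widetilde T$ be the
quotient of $R\otimes_AT$ by the largest equivariant submodule $K$ with
$K^\Gamma=0$. It is generated by $\widetilde T^\Gamma=T$, and each of its
non-zero equivariant submodules has non-zero invariants. These two properties
characterise minimal modules, by Nakayama's Lemma and because a non-zero
submodule meets the socle. Conversely, if $M$ is minimal and $T=M^\Gamma$, then
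$R\otimes_AT\to M$ is surjective. Its kernel has no invariants and contains $K$,
so $M=\widetilde T$. This gives the equivalence.

Since $M=RT$, averaging over $\Gamma$ shows that $((\xi,\eta)M)^\Gamma=\fm_oT$,
which proves 1. The vector $\lambda=\ell\delta-d$ has $\lambda_0=0$, and
(\ref{euler}) gives $(\lambda,\beta_i)=b_i(M)\geq0$ for $i\neq0$. The inverse of
the Cartan matrix of $\fg$ has positive entries. Hence 2 holds, and $\lambda=0$
if and only if $\Gamma$ acts trivially on all the groups $\Tor_j^R(M,\IC)$.

For 3 we pass to completions. If these actions are trivial, the terms of the
minimal equivariant free resolution of $M$ are sums of copies of $\widehat R$.
Its invariant part is then a finite free resolution of $T$ over $\widehat A$.
Conversely, suppose that $T$ has a finite minimal free resolution $F_\bullet$.
It has length two by the Auslander--Buchsbaum formula. The complex
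$\widehat R\otimes_{\widehat A}F_\bullet$ has homology of finite length. By the
acyclicity lemma it is a resolution of $R\otimes_AT$, and it is minimal. So
$\Gamma$ acts trivially on all $\Tor^R_j(R\otimes_AT,\IC)$. In particular
$R\otimes_AT$ is a minimal module, hence equal to $M$, and $\lambda=0$.\qed

\begin{lemma}\label{top}--- We have $\dim(N_\ell)\leq\ell^2$. The map
$Z\mapsto\overline{\varphi(Z)}$ is a bijection from the components of
$\Lambda^{\min}_{\ell\delta}$ to the components of $N_\ell$ of dimension
$\ell^2$. Every module of finite projective dimension in $N_\ell$ lies on one of
these components, and the general member of each of them has finite projective
dimension.
\end{lemma}

\prf By Lemma \ref{minimal}, $N_\ell$ is the disjoint union of the finitely many
constructible sets $\varphi(\Lambda_d^{\min})$ with $d_0=\ell$ and
$d\leq\ell\delta$, and the non-empty fibres of $\varphi$ on $\Lambda^{\min}_d$
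are free $G'_d$-orbits. As $G'_d$ is connected, a component $Z$ of
$\Lambda_d^{\min}$ is a union of fibres. Therefore (\ref{lusztig}) gives
$$\dim\varphi(Z)=\ell^2-\tfrac12(d,d).$$
This equals $\ell^2$ if $d=\ell\delta$ and is smaller otherwise. If $Z'$ is
another component, then $\varphi(Z)\cap\varphi(Z')=\varphi(Z\cap Z')$ has
smaller dimension than $\varphi(Z)$, so the two images have different closures.
Finally, $\varphi(\Lambda^{\min}_{\ell\delta})$ is exactly the set of modules of
finite projective dimension.\qed

\section{The Global Case}\label{global}

The first assertion of Theorem \ref{main} rests on the fact that a module can be
moved away from the singular point without breaking up its support.

\begin{proposition}\label{move}--- Every member of $N_\ell$ is a limit of
modules that are supported at a single smooth point of $\Spec A$.
\end{proposition}

\begin{lemma}\label{smoothable}--- $M_\ell(A)$ is irreducible of dimension
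$\ell^2+\ell$. Its general member is the direct sum of the residue fields of
$\ell$ distinct smooth points.
\end{lemma}

\prf The closure $D_\ell$ of the set of these sums is irreducible of dimension
$2\ell+(\ell^2-\ell)$. A direct sum of members of $D_a$ and $D_b$ lies in
$D_{a+b}$. By Lemma \ref{smoothpoint} and induction on $\ell$ we may therefore
assume that $D_\ell$ contains $M_\ell(A)\setminus N_\ell$.

Let $T\in N_\ell$. By Lemma \ref{minimal} we can add to $\widetilde T$ some
copies of $V_1,\ldots,V_n$, with $\xi$ and $\eta$ acting as zero, so as to
obtain $M\in\Lambda_{\ell\delta}$ with $\varphi(M)=T$. The set $C_{\ell\delta}$
is defined by the vanishing of the commutator of $\xi$ and $\eta$, which is a
traceless $\Gamma$-equivariant endomorphism. These are $\dim(G_{\ell\delta})-1$
equations in a space of dimension $2\dim(G_{\ell\delta})$. By (\ref{lusztig}),
every component of $C_{\ell\delta}$ has larger dimension than
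$\Lambda_{\ell\delta}$. So $M$ is a limit of modules $M'$ whose support contains
a point other than the origin. Such a point has trivial stabiliser, so
$\varphi(M')\notin N_\ell$. Hence $T\in D_\ell$.\qed

If $W$ is an irreducible component of $N_\ell$, we write $W^\circ$ for the set
of points of $W$ that lie on no other component. It is open in $N_\ell$ and
$\GL_\ell$-invariant. The use of extensions in the next proof is standard for
varieties of modules, see \cite{CBS}.

\begin{lemma}\label{indecomposable}--- The general member of every component $W$
of $N_\ell$ is indecomposable.
\end{lemma}

\prf We first show that $\Ext^1_A(T_1,T_2)\neq0$ for any non-zero modules
$T_1,T_2$ of finite length supported at $o$. Choose an exact sequence
$0\to K\to A^a\to T_1\to0$, and let $k$ be the length of $T_2$. The function
$T\mapsto\dim\Hom(K,T)$ is upper semicontinuous on $M_k(A)$. Since $K$ is
locally free of rank $a$ away from $o$, its generic value is $ak$ by Lemma
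\ref{smoothable}. The exact sequence
$$0\to\Hom(T_1,T_2)\to T_2^a\to\Hom(K,T_2)\to\Ext^1_A(T_1,T_2)\to0$$
now gives $\dim\Ext^1_A(T_1,T_2)\geq\dim\Hom(T_1,T_2)>0$.

Let $T\in W^\circ$ be a module whose orbit has the largest dimension occurring
in $W$. This is a dense open condition. Suppose that $T=T_1\oplus T_2$ with
non-zero summands, and let $T'$ be a non-split extension of $T_1$ by $T_2$. The
identity of $T_1$ does not lift to $T'$, so $\dim\Hom(T_1,T')<\dim\Hom(T_1,T)$
and $T'\not\cong T$. Scaling the extension class shows that $T$ lies in the
closure of the orbit of $T'$. This orbit is therefore contained in $W$ and has
larger dimension than the orbit of $T$, a contradiction.\qed

{\em Proof of Proposition \ref{move}.} By Lemma \ref{indecomposable} it is
enough to consider an indecomposable $T\in N_\ell$. Lemma \ref{collision},
applied to $Y=M_\ell(A)$, gives an irreducible family $P$ through $T$, of
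dimension at least $\ell^2+1$, whose members are supported at a single point.
As $\dim(N_\ell)\leq\ell^2$, this point is smooth for the general member of
$P$.\qed

{\em Proof of Theorem \ref{main}, first assertion.} Let
$U_\alpha\subset\Quot(E,\alpha)$ be the open subset lying over the cycles
$\sum\ell_jx_j$ with distinct smooth points $x_j$. These cycles form an
irreducible variety of dimension $2s$. Over it $\pi$ is proper, and by \cite{EL}
all its fibres are irreducible of dimension $r\ell-s$. So $U_\alpha$ is
irreducible of dimension $r\ell+s$. This much holds for any integral surface.

It remains to see that $U_\alpha$ is dense. Let $E\to T$ have the cycle
$\sum\ell_jx_j$. For each point $x$ of the support, the $\ell_j$ with $x_j=x$
form a partition of the length of $T_x$. The summands $T_x$ can be deformed
independently, inside disjoint analytic neighbourhoods. As $E$ is locally free,
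the surjection $E\to T_x$ extends to any small deformation of $T_x$. We first
move $T_x$ to a smooth point by Proposition \ref{move}, and then split it
according to the given partition by Lemma \ref{smoothpoint}. The result lies in
$U_\alpha$.\qed

{\em Proof of Theorem \ref{converse}.} For a subscheme $Z$ of length $\ell$, the
quotients of $E$ isomorphic to $\ko_Z$ form a family of dimension $(r-1)\ell$.
Suppose that $\Quot(E,(\ell))$ is irreducible. The complement of $U_{(\ell)}$
then has dimension at most $r\ell$. So the subschemes of length $\ell$ that are
supported at a single singular point of $X$ form a family of dimension at most
$\ell$.

The subschemes of length two at $x$ are parametrised by the projectivised
Zariski tangent space. The case $\ell=2$ thus shows that the singular points are
isolated and have embedding dimension three. Let $f\in\IC[[z_1,z_2,z_3]]$ be the
equation of one of them, and suppose that it is not a rational double point. By
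the usual recognition procedure for these singularities
\cite[Section 4.2]{KM}, one of the following holds, in suitable coordinates and
up to a unit:
\begin{itemize}
\item[---] $f$ has order at least $3$;
\item[---] $f=z_1^2+g(z_2,z_3)$, where $g$ has order at least $4$;
\item[---] $f=z_1^2+z_2^3+z_2\,g(z_3)+h(z_3)$, where $g$ has order at least $4$
and $h$ has order at least $6$.
\end{itemize}
Put $(\ell,a,b)=(3,1,1)$, $(4,2,1)$ and $(6,3,2)$ respectively. Then $f$ lies in
every ideal
$$\Big(z_1-\sum_{k=a}^{\ell-1}u_kz_3^k,\ \ z_2-\sum_{k=b}^{\ell-1}v_kz_3^k,\ \
z_3^\ell\Big),\qquad u_k,v_k\in\IC.$$
These ideals are distinct, have colength $\ell$, and depend on
$2\ell-a-b=\ell+1$ parameters. This is a contradiction.\qed

\section{The Local Case}\label{local}

We keep the notation of Section \ref{equivariant}. The second assertion of
Theorem \ref{main} will be deduced from

\begin{proposition}\label{pure}--- If $\ell\geq2$, every irreducible component
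of $N_\ell$ has dimension $\ell^2$.
\end{proposition}

We will show that a smaller component would come from the minimal resolution
$\sigma:S\to\Spec A$, and that modules of this origin deform to modules of
finite projective dimension. Let $D=\sigma^{-1}(o)$ be the exceptional curve.

We need the simultaneous resolution of Brieskorn and Grothendieck
\cite{Slodowy} in the following form. There are an affine threefold
$\kx=\Spec B$, a flat morphism $\tau:\kx\to\IA^1$ with $B/(\tau)=A$, and a
proper morphism $\sigma:\ks\to\kx$, such that $\tau\circ\sigma$ is smooth, the
fibre of $\sigma$ over $0\in\IA^1$ is the minimal resolution, and
$\ks\setminus D\to\kx\setminus\{o\}$ is an isomorphism. One obtains this by
restricting the simultaneous resolution over a Cartan subalgebra of $\fg$ to the
line spanned by a regular element. The advantage of $\ks$ over $S$ is that $D$
has codimension two in it.

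\begin{lemma}\label{lift}--- Let $W$ be a component of $N_\ell$ with
$\dim(W)<\ell^2$, and let $T\in W^\circ$ be indecomposable. Then
$T\cong\sigma_*F$ for a sheaf $F$ of length $\ell$ on $S$ that is supported at a
single point of $D$.
\end{lemma}

\prf The $\ell$-fold fibre product of $\kx\setminus\{o\}$ over $\IA^1$ is smooth
over $\IA^1$, and its fibre over $0$ is irreducible. Let
$(p_1,\ldots,p_\ell)$ run through the connected component containing that
fibre, and let $Y\subset M_\ell(B)$ be the closure of the set of modules
isomorphic to some $\bigoplus\IC(p_j)$. Then $Y$ is irreducible, and $\tau$ acts
on each member of $Y$ by a scalar. This scalar is not always zero, and $Y$
contains $M_\ell(A)$ by Lemma \ref{smoothable}. Hence
$\dim(Y)\geq\ell^2+\ell+1$.

Lemma \ref{collision} gives an irreducible subvariety $P\subset Y$ through $T$
with
$$\dim(P)\geq\ell^2+2,$$
whose members are supported at a single point. The support is a morphism
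$\kappa:P\to\kx$, given by $\kappa^*b={\rm tr}(b)/\ell$. On a member of
$\kappa^{-1}(o)$ the scalar $\tau$ vanishes, so $\kappa^{-1}(o)\subset N_\ell$.
We remove from $P$ the points lying on the other components of $N_\ell$. Then
$P$ still contains $T$, and $\kappa^{-1}(o)\subset W$.

Let $\widetilde P$ be the normalisation of the closure of
$P\setminus\kappa^{-1}(o)$ in $P\times_\kx\ks$, and let
$\widetilde\kappa:\widetilde P\to\ks$ be the projection. The morphism
$\widetilde P\to P$ is proper and birational, so there is a point
$y\in\widetilde P$ over $T$. The set $\widetilde\kappa^{-1}(D)$ maps with finite
fibres to $W\times D$. Therefore
\begin{equation}\label{small}
\dim\widetilde\kappa^{-1}(D)\leq\dim(W)+1\leq\ell^2\leq\dim(\widetilde P)-2.
\end{equation}

Choose an affine open neighbourhood $\ku\subset\ks$ of $\widetilde\kappa(y)$,
and put $\Omega=\widetilde\kappa^{-1}(\ku)$ and
$\Omega'=\widetilde\kappa^{-1}(\ku\setminus D)$. The tautological $B$-module
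structure on $\ko_{\Omega'}^\ell$ defines a coherent sheaf on $\Omega'\times\kx$.
Its support is the graph of $\sigma\circ\widetilde\kappa$, and so lies in the
open subset $\Omega'\times\sigma(\ku\setminus D)$. Since
$\sigma(\ku\setminus D)\cong\ku\setminus D$, the regular functions on $\ku$ act
on this sheaf. We obtain an algebra homomorphism
$$\ko(\ku)\longrightarrow\Mat_\ell\big(\ko(\Omega')\big)=\Mat_\ell\big(\ko(\Omega)\big),$$
where the equality holds by (\ref{small}) and the normality of $\Omega$. Its
composite with $B\to\ko(\ku)$ is the tautological action on $\Omega'$, and hence
on $\Omega$.

Evaluating at $y$, we extend the $B$-module structure of $T$ to an
$\ko(\ku)$-module structure. As $\tau$ annihilates $T$, this is a sheaf $F$ on
$\ku\cap S$, and $\sigma_*F=T$. Its support is a single point because $T$ is
indecomposable, and this point lies over $o$.\qed

Let $J_\ell$ be the algebraic set of algebra homomorphisms
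$\gamma:A\to\IC[t]/(t^\ell)$ with $\gamma(\fm_o)\subset(t)$. They need not be
surjective. Each $\gamma$ makes $\IC[t]/(t^\ell)$ into an $A$-module $T_\gamma$,
and $\gamma\mapsto T_\gamma$ is a morphism $J_\ell\to N_\ell$.

\begin{lemma}\label{jets}--- If $\ell\geq2$, then $T_\gamma$ has finite
projective dimension for all $\gamma$ in a dense open subset of $J_\ell$.
\end{lemma}

\prf Write $A=\IC[z_1,z_2,z_3]/(f)$, where $f$ has order two at the origin.
Substitute $z_i=\sum_{j\geq1}a_{ij}t^j$, and let $f_k$ be the coefficient of
$t^k$ in $f$. Then $f_0=f_1=0$, and $f_k$ involves only the $a_{ij}$ with $j<k$.
So $J_\ell\subset\IA^{3(\ell-1)}$ is defined by the $\ell-2$ equations
$f_2=\dots=f_{\ell-1}=0$, and all its components have dimension at least
$2\ell-1$. Moreover,
$$J_{\ell+1}=\big(J_\ell\cap\{f_\ell=0\}\big)\times\IA^3.$$
By Musta\c{t}\u{a}'s theorem \cite{Mustata}, all jet schemes of a local complete
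intersection variety with rational singularities are irreducible. Thus
$\Hom(\Spec\IC[t]/(t^{\ell+1}),\Spec A)$ is irreducible of dimension $2\ell+2$,
and its proper closed subset $J_{\ell+1}$ has dimension at most $2\ell+1$. It
follows that $\dim(J_\ell\cap\{f_\ell=0\})\leq2\ell-2$, so the open set
$\{f_\ell\neq0\}$ is dense in $J_\ell$.

Take $\gamma$ in this open set, and lift it to
$\widetilde\gamma:\IC[[z_1,z_2,z_3]]\to\IC[[t]]$. Then $\widetilde\gamma(f)$ has
order exactly $\ell$. In particular $\IC[[t]]$ is a finite module over the
regular ring $\IC[[z_1,z_2,z_3]]$, and $f$ is a non-zero-divisor on it. A finite
free resolution of this module therefore reduces modulo $f$ to a finite free
resolution of $\IC[[t]]/(t^\ell)=T_\gamma$ over $\widehat A$.\qed

{\em Proof of Proposition \ref{pure}.} By Lemma \ref{top} we only have to
exclude a component $W$ with $\dim(W)<\ell^2$. By Lemmas \ref{indecomposable}
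and \ref{lift}, $W^\circ$ would contain a module $\sigma_*F$ with $F$ supported
at a point $p\in D$. Let $\Spec B'\subset S$ be a neighbourhood of $p$.
Restriction of scalars is a morphism $M_\ell(B')_p\to N_\ell$, and the preimage
of $W^\circ$ is open and non-empty. By Lemma \ref{smoothpoint} it contains a
curvilinear $B'$-module. As an $A$-module this is isomorphic to some $T_\gamma$.

So the open set $\{\gamma\in J_\ell\mid T_\gamma\in W^\circ\}$ is non-empty. By
Lemma \ref{jets}, $W^\circ$ contains a module of finite projective dimension.
By Lemma \ref{top} this module lies on a component of dimension $\ell^2$, which
contradicts the definition of $W^\circ$.\qed

{\em Proof of Theorem \ref{main}, second assertion.} Proposition \ref{pure} and
Lemmas \ref{dictionary} and \ref{top} show that $Q_x(E,\ell)$ has pure dimension
$r\ell$, and that the general quotient in each component has finite projective
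dimension. Together with Lemma \ref{minimal} they also put the components of
$Q_x(E,\ell)$ in bijection with those components of $\Lambda_{\ell\delta}$ on
which the generic values of $e_i$ and $s_i$ satisfy
\begin{equation}\label{conditions}
e_0\leq r,\qquad e_i=s_i=0\quad\mbox{for }i\neq0.
\end{equation}

To count these we use two facts about the crystal $B(\infty)$ of
$\widehat\fg$. First, by Kashiwara and Saito \cite[Section 5]{KS}, the
components of $\Lambda_d$ are in bijection with the elements of $B(\infty)$ of
weight $-d$, in such a way that the generic values of $e_i$ and $s_i$ become the
functions $\varepsilon_i$ and $\varepsilon_i^*$. Kashiwara's involution
exchanges these two functions, so we may arrange that $e_i=\varepsilon_i^*$ and
$s_i=\varepsilon_i$. Second, let $\mu$ be a dominant integral weight. The
crystal of the irreducible representation of highest weight $\mu$ is identified
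with the subset
$$\{b\in B(\infty)\mid\varepsilon_i^*(b)\leq\langle h_i,\mu\rangle\mbox{ for all }i\},$$
where the $h_i$ are the simple coroots. The identification preserves the
$\varepsilon_i$ and shifts weights by $\mu$ \cite[Proposition 8.2]{Kashiwara}.

The highest weight $\mu$ of $L_r(\fg)$ has $\langle h_0,\mu\rangle=r$ and
$\langle h_i,\mu\rangle=0$ for $i\neq0$. So (\ref{conditions}) describes the
elements of weight $\mu-\ell\delta$ in the crystal of $L_r(\fg)$ that satisfy
$\varepsilon_1=\dots=\varepsilon_n=0$. Their number is the dimension of the
space of $\fg$-highest weight vectors of $\fg$-weight zero in $L_r(\fg)_\ell$,
which is $c(\fg,r,\ell)$.\qed

We finish by evaluating this number in the two extreme cases, by standard
character computations \cite{Kac}. The character of $L_1(\fg)$ is
$\sum_\beta e^\beta q^{(\beta,\beta)/2}\prod_{k\geq1}(1-q^k)^{-n}$, where
$\beta$ runs through the root lattice of $\fg$. Let $\rho$ be the Weyl vector.
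By Weyl's character formula, the series of invariants is
$\prod_{k\geq1}(1-q^k)^{-n}$ times
$$\sum_w{\rm sgn}(w)\,q^{|\rho-w\rho|^2/2}
=\sum_w{\rm sgn}(w)\,q^{(\rho,\rho-w\rho)}
=\prod_{\beta>0}\big(1-q^{(\rho,\beta)}\big).$$
The number of positive roots of height $k$ equals the number of exponents
$m_j\geq k$, and (\ref{rankone}) follows. In general $L_r(\fg)$ is the quotient
of the universal vacuum module by the submodule generated by a singular vector
of degree $r+1$. Hence
$$c(\fg,r,\ell)=\dim\big(\Sym(t\fg[t])_\ell\big)^\fg\qquad\mbox{for }r\geq\ell,$$
where $t$ has degree one. For $\ell\geq2$ this is also the number of components
of $N_\ell$. Since $c(\fg,r,\ell)$ is non-decreasing in $r$ by
(\ref{conditions}), the two formulae show that the punctual quotient scheme of a
rational double point is irreducible exactly when $\ell\leq2$, or when $\ell=3$
and the type is not $A_n$ with $n\geq2$.

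\end{document}
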